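\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,float}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\algbox}[1]{\centering\fbox{\begin{minipage}{6.2in}#1\end{minipage}}}

\title{Approximate Minimum Degree Orderings\\ with Subquadratic Dependence on the Error}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The minimum degree algorithm orders a sparse symmetric matrix for Gaussian elimination by repeatedly pivoting a vertex of least degree in the fill graph. Fahrbach, Miller, Peng, Sawlani, Wang, and Xu showed that an ordering in which every pivot is within a factor $1+\eps$ of the minimum can be found in $O(m\eps^{-2}\log^5 n)$ time. We lower the exponent of $1/\eps$ that multiplies $m$ from two to essentially one. For every fixed $\gamma>0$, our algorithm runs in expected time
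\[
O\big((m\eps^{-1}+n\eps^{-5})\,\eps^{-\gamma}\log^4 n\big).
\]
With other parameters it takes $O((m\eps^{-3/2}+\sqrt{mn}\,\eps^{-2})\,\eps^{-\gamma}\log^4 n)$ time, a polynomial speedup whenever $m/n$ and $1/\eps$ are both polynomial in $n$.

The algorithm samples a neighborhood only outside its largest known clique. A charging argument on the elimination forest shows that accurate samples then need few updates, and these updates can be grouped into small dense matrix products.
\end{abstract}

\section{Introduction}

Estimating the size of a set to within $1\pm\eps$ takes about $\eps^{-2}$ random samples, and algorithms built on such estimates tend to pay this factor for every item of their input. Examples are the union estimator of Karp, Luby, and Madras~\cite{KLM} and Cohen's estimator for reachability sets~\cite{Cohen}. For one union accessed through oracles, the factor is unavoidable~\cite{BLNRW}. It is less clear what is necessary when many overlapping unions must be estimated and the sets change in response to the estimates.

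We study this question for the minimum degree algorithm, a standard heuristic for reducing fill in sparse Cholesky factorization~\cite{GL}. The nonzero pattern of the matrix is a graph with $n$ vertices and $m$ edges. Pivoting a vertex turns its neighbors into a clique and deletes it, and the heuristic always pivots a vertex of least current degree. Each neighborhood is thus a union of cliques, and each choice of pivot changes the cliques.

An exact ordering can be computed in $O(nm)$ time~\cite{CFF,SKF}. Fahrbach, Miller, Peng, Sawlani, Wang, and Xu~\cite{FMPSWX} allowed each pivot to have degree up to $1+\eps$ times the current minimum. Their main theorem computes such a \emph{$(1+\eps)$-approximate greedy minimum degree ordering} in $O(m\eps^{-2}\log^5 n)$ time, by propagating more than $\eps^{-2}$ sketches along every edge.

\paragraph{Main Results.}
We show that the factor $\eps^{-2}$ need not be paid per edge. All of our algorithms are randomized and correct with high probability, and $0<\eps\le 1/2$ is part of the input.

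\begin{theorem}\label{thm:main}
For every fixed $\gamma>0$, a $(1+\eps)$-approximate greedy minimum degree ordering can be computed in expected time
\[
O\big((m\eps^{-1}+n\eps^{-5})\,\eps^{-\gamma}\log^4 n\big).
\]
\end{theorem}

For sparser graphs the two terms can be traded against each other. Let $\omega(\kappa)$ be the exponent of multiplying a $z\times z^\kappa$ matrix by a $z^\kappa\times z$ matrix.

\begin{theorem}\label{thm:tradeoff}
For all fixed $\kappa\ge0$ and $\gamma>0$, a $(1+\eps)$-approximate greedy minimum degree ordering can be computed in expected time
\[
O\big((m\eps^{\kappa}+n\eps^{-\kappa})\,\eps^{-\omega(\kappa)-\gamma}\log^4 n\big).
\]
For $\kappa=0$, the factor $\eps^{-\gamma}$ can be replaced by $\log(2/\eps)$.
\end{theorem}

One may assume $\eps\ge 1/n$, so the case $\kappa=0$ is never slower than~\cite{FMPSWX}. Apart from the factor $\eps^{-\gamma}\log^4n$, current bounds on $\omega(\kappa)$ give $m\eps^{-1.5}+n\eps^{-2.5}$ at $\kappa=1/2$ and $m\eps^{-1.25}+n\eps^{-3.25}$ at $\kappa=1$. Balancing the terms gives a bound for all densities.

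\begin{corollary}\label{cor:all}
For every fixed $\gamma>0$, the ordering can be computed in expected time
\[
O\big((m\eps^{-3/2}+\sqrt{mn}\,\eps^{-2})\,\eps^{-\gamma}\log^4 n\big).
\]
\end{corollary}

The best one could hope for on all graphs is about $m/\eps$, since a smaller exponent would refute the orthogonal vectors conjecture~\cite{CFF}. We do not reach this for all graphs. Theorem~\ref{thm:main} reaches it, up to the factor $\eps^{-\gamma}\log^4 n$, when the average degree is at least $\eps^{-4}$. Theorem~\ref{thm:bounded} reaches it when the maximum degree is bounded. For general graphs with $m=n^{1+o(1)}$ and polynomially small $\eps$, our exponent of $1/\eps$ remains two. The instances behind the lower bound are of this last kind, so we do not claim that Theorem~\ref{thm:main} is optimal on denser graphs.

\paragraph{Techniques.}
Two properties of the minimum degree process drive the speedup. First, if a vertex lies in a clique almost as large as the minimum degree, then a small sample decides whether it is a valid pivot. Large samples therefore have to reflect a clique only after the minimum degree has moved well above its size, and we prove that this is rare. Second, all cliques through a low-degree vertex lie in one small vertex set. Many of them can thus be processed at once, for all of their members, by one dense matrix product. As in~\cite{FMPSWX}, a random perturbation makes the pivots independent of the samples.

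\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and reviews related work, and Section~\ref{sec:overview} outlines the algorithm. Section~\ref{sec:reference} defines the pivot sequence. Section~\ref{sec:filter} computes it by sampling and proves the main theorems, using data structures built in Section~\ref{sec:ds}. Section~\ref{sec:sparse} discusses very sparse graphs.

\section{Preliminaries}\label{sec:prelim}

We use a RAM with $O(\log n)$-bit words, unit-cost biased coins and arithmetic on thresholds, and hash tables with constant expected time per operation. \emph{With high probability} means with probability at least $1-n^{-c}$ for any desired constant $c$. Isolated vertices can be output first, so we assume there are none and $n\le 2m$.

\subsection{Fill Graphs and Elements}

The graph that remains after some pivots is the \emph{fill graph}. For a remaining vertex $u$, let $N[u]$ consist of $u$ and its neighbors in the fill graph. Following~\cite{FMPSWX}, we call $d(u)=|N[u]|$ the \emph{$1$-degree} of $u$.

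We represent the fill graph by cliques called \emph{elements}~\cite{GL}. At the start, each edge is a \emph{live} element of size two. When $v$ is pivoted, the live elements containing $v$ die, and their union minus $v$ is born as a new live element, their \emph{parent}. An element never changes. Elements born at different times count as different even if they are equal as sets. The following facts are immediate by induction.
\begin{enumerate}
\item[(F1)] $N[u]$ is the union of the live elements containing $u$. Live elements contain only remaining vertices, and a vertex leaves $N[u]$ only when it is pivoted.
\item[(F2)] The live elements have total size at most $2m$. In all, $n$ elements are born at pivots.
\item[(F3)] The parent of an element $e$ has size at least $|e|-1$.
\end{enumerate}
Let $\cost(u)$ be one plus the total size of the live elements containing $u$, with one largest element left out. We prove the next lemma in Section~\ref{sec:tables}.

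\begin{lemma}\label{lem:tables}
For every pivot sequence, the values $\cost(v)$ at the times the vertices $v$ are pivoted sum to $O(m\log n)$. In $O(m\eps^{-1}\log^2n)$ total expected time, we can maintain the live elements and support the following for any remaining vertex $u$.
\begin{enumerate}
\item[(a)] Compute $d(u)$ in $O(\cost(u))$ expected time.
\item[(b)] In $O(1)$ time, return a live element $A(u)\ni u$ and a number $s(u)\le(1+\eps)^2|A(u)|$ such that every live element containing $u$ has size at most $s(u)$.
\end{enumerate}
\end{lemma}

\subsection{Approximate Orderings}

\begin{definition}[\cite{FMPSWX}]
An ordering of the vertices is a \emph{$(1+\eps)$-approximate greedy minimum degree ordering} if each vertex, when it is pivoted, has degree at most $1+\eps$ times the minimum degree of the fill graph.
\end{definition}

Error $1/n$ already forces an exact ordering. It also suffices to approximate the minimum $1$-degree $\delta$ within a factor $(1+\eps)^3\le1+4\eps$, for small $\eps$. Indeed, $d\le(1+4\eps)\delta$ gives $d-1\le(1+8\eps)(\delta-1)$ if $\delta\ge2$, and it gives $d=1$ if $\delta=1$. After rescaling $\eps$ by a constant, we may therefore assume that
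\[
L=1/\eps \quad\text{is a power of two with}\quad 128\le L=O(n).
\]

\subsection{Rectangular Matrix Multiplication}

A product of an $x\times y$ matrix and a $y\times z$ matrix has \emph{shape} $x\times y\times z$. We only multiply $(0,1)$-matrices. For fixed $\kappa\ge 0$ and $\gamma>0$, shape $z\times z^\kappa\times z$ takes $O(z^{\omega(\kappa)+\gamma})$ time, as does any permutation of this shape. Trivially, $\max\{2,1+\kappa\}\le\omega(\kappa)\le2+\kappa$. The bounds below are due to Uzna\'nski~\cite{Uzn}, who built on the bound $\omega(1)\le 9/4$ of~\cite{OpenAI}. See~\cite[Theorem~1.2]{ABZ} for a statement over every field.

\begin{theorem}[\cite{Uzn,ABZ}]\label{thm:mm}
We have $\omega(\kappa)=2$ for $\kappa\le1/2$, and $\omega(\kappa)\le1+\kappa+1/(4\kappa)$ for $\kappa\ge1/2$.
\end{theorem}

These recent bounds affect only our numerical exponents. Theorem~\ref{thm:tradeoff} does not use them. Coppersmith's theorem that $\omega(\kappa)=2$ for some $\kappa>0$~\cite{Cop} suffices for Theorem~\ref{thm:main} with a larger constant in place of $5$.

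\subsection{Related Works}

\paragraph{Minimum Degree Orderings.}
Minimizing fill is NP-hard~\cite{Yan}, and solvers rely on heuristics such as AMD~\cite{ADD}, which replaces degrees by upper bounds. Cummings, Fahrbach, and Fatehpuria~\cite{CFF} gave an exact $O(nm)$-time algorithm and a matching reduction from orthogonal vectors. Their algorithm skips pairs of vertices already covered by a child element, and Section~\ref{sec:eager} uses a sampled form of this rule. Samuelson, Kadosh, and Fairbanks~\cite{SKF} achieved $O(nm)$ time in linear space. They postpone degree computations by means of lower bounds, an approach they trace to Park and Park, and they subtract one element before forming a union. Our algorithm has approximate counterparts of both steps.

The closest work is~\cite{FMPSWX}. From it we take the idea of fixing the pivots by a memoryless perturbation that is independent of the sketches, so that a vertex whose degree is evaluated is likely to be pivoted. We evaluate such degrees exactly and charge the work to merging elements.

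\paragraph{Sampling and Sparse Products.}
A quantity of relative size $\eta$ can be estimated to additive error $\eps$ from about $\eta\eps^{-2}$ samples. Woodruff and Zhou~\cite{WZ} apply this principle at geometrically many values of $\eta$ in their difference estimators for data streams. Handling light columns of a sparse product directly and heavy columns by dense multiplication is due to Yuster and Zwick~\cite{YZ}. Our contribution is to make these tools apply to the elimination process, through the charging argument of Lemma~\ref{lem:late} and through batches that are formed by the queries themselves.

\section{Overview}\label{sec:overview}

We ignore logarithmic factors in this section. The algorithm performs about $nL$ \emph{tests}. A test asks whether $d(u)$ is at most roughly $\tau$, at a time when no vertex has $1$-degree much below $\tau$. To answer it, we choose a random set $R$ and keep a subset of $N[u]\cap R$ for each $u$. The expensive operation is to \emph{publish} an element $e$, which means giving $e\cap R$ to every member of $e$. At the usual sampling rate $L^2/\tau$, this costs up to $L^2$ per member.

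\subsection{Sampling Outside the Largest Element}

Suppose the largest element containing $u$ has size $(1-\eta)\tau$. We know its size exactly, so only the neighbors outside it must be estimated, and rate $\eta L^2/\tau$ suffices. When $\eta=O(\eps)$ the rate is $L/\tau$, and we can keep everything published in total time $mL$.

A sample used for a larger gap $\eta$ needs only the elements of size at most $(1-\eta)\tau$. If $\tau$ only increased, it would need new elements about $1/\eta$ times per doubling of $\tau$, with total size $O(m)$ each time. In fact the minimum degree can fall and rise many times. We show that each further element that is needed accounts for about $\eta\tau$ pivots of its own. These further elements have total size about $n/\eta$, so publishing them costs only $nL^2$.

\subsection{Publishing Elements in Batches}

The other elements wait until a test of a low-degree vertex $u$ needs them. If few of them contain $u$, then $u$ reads them itself. Otherwise we have many elements inside the set $N[u]$ of size $O(\tau)$, and one matrix product publishes them all.

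For elements of size $\tau/K$, direct publication costs $L^2/K$ per member. Their incidence matrix has density about $1/K$, so a product that takes linear time costs $K$ per member. The smaller of the two is at most $L$, which explains the term $m\eps^{-1}$. Elements much smaller than $\tau$ are batched only once per doubling of $\tau$. In the other rounds $K=O(1)$, which makes up for there being as many as $L$ rounds.

\section{Decorrelating the Pivots from the Samples}\label{sec:reference}

Let $H=\lceil2\log_2n\rceil$ and $\xi=\eps/H$, and let $c_1$ be a large constant. Figure~\ref{fig:ref} defines the \emph{reference process}. It uses exact degrees and its own coins, and our algorithm will reproduce it. Each iteration is a \emph{test} of $u$, which either \emph{rejects} or pivots $u$.

\begin{figure}[H]
\algbox{
\textsc{ReferenceProcess}

Give every vertex the label $\ell(u)=0$. While vertices remain:
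\begin{enumerate}
\item Take a vertex $u$ of least label, and set $\tau=(1+\eps)^{\ell(u)}$.
\item Draw $J\in\{0,\dots,H\}$ with $\Pr[J\ge j]=2^{-j}$ for $0\le j\le H$. Set $\theta=(1+J\xi)\tau$.
\item If $d(u)>\theta$, increase $\ell(u)$ by one.
\item Otherwise pivot $u$, and let $e$ be the new element. If $e\neq\emptyset$, set $x=2/(\eps|e|)$ and flip a coin with heads probability $\min\{1,c_1x\ln n\}$. On heads, set $\ell(w)\leftarrow\max\{0,\ell(w)-1-\lceil x\rceil\}$ for every $w\in e$.
\end{enumerate}}
\caption{The process that defines the pivot sequence.}\label{fig:ref}
\end{figure}

\begin{lemma}\label{lem:tests}
Every test has $1\le\tau\le2n$. The number of tests is always polynomial in $n$. The expected number of tests, and the expected time to maintain the labels, are $O(nL\log n)$.
\end{lemma}

\begin{proof}
A vertex with label $\ell_{\max}=\lceil\log_{1+\eps}n\rceil$ is never rejected. Hence the number of tests is at most $n(\ell_{\max}+1)$ plus the total decrease of the labels. One pivot decreases the labels by at most $|e|(2+x)=O(n)$ in total, and in expectation by at most
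\[
|e|(2+x)\min\{1,c_1x\ln n\}\le|e|x\,(2c_1\ln n+1)=O(L\log n).
\]
Keep the vertices in buckets by label. The pointer to the first nonempty bucket moves down by no more than the total decrease, and up by at most $\ell_{\max}$ more than that.
\end{proof}

\begin{lemma}\label{lem:labels}
With high probability, at every test, every remaining vertex $w$ satisfies $d(w)\ge(1+\eps)^{-2}\tau$. In that case each pivot has $1$-degree at most $(1+\eps)^3$ times the minimum.
\end{lemma}

\begin{proof}
A pivot with new element $e$ changes $d(w)$ only if $w\in e$. The new value is then at least $\max\{d(w)-1,|e|\}$, so $d(w)$ falls by a factor of at most $1+1/|e|\le(1+\eps)^x$.

Fix $w$ and $0\le t<n$. Consider the pivots after the first $t$ whose new elements contain $w$, and let $q_1,q_2,\dots$ be their heads probabilities. Let $Y_i=\exp(q_1+\dots+q_i)$ if the first $i$ of these coins are tails, and $Y_i=0$ otherwise. Since $(1-q)\exp(q)\le1$, this is a nonnegative supermartingale with $Y_0=1$. It reaches $n^{c_1}$ with probability at most $n^{-c_1}$. A coin can be tails only if its heads probability is $c_1x\ln n$. By a union bound over $w$ and $t$, with high probability the values $x$ sum to at most one in every run of tails seen by any vertex. Such a run lowers $d(w)$ by a factor of at most $1+\eps$.

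We claim that $d(w)\ge(1+\eps)^{\ell(w)-1}$ just after each assignment to $\ell(w)$, and hence $d(w)\ge(1+\eps)^{\ell(w)-2}$ until the next one. This is clear for label zero and after a rejection. If heads lowers the label from $\ell$ to $\ell-1-\lceil x\rceil$, then by induction $d(w)\ge(1+\eps)^{\ell-2-x}$ after the pivot, as required. The lemma follows because the tested vertex has the least label and $\theta\le(1+\eps)\tau$.
\end{proof}

Call a test \emph{close} if $d(u)\le\theta+\xi\tau$. We can afford to compute $d(u)$ exactly in every close test.

\begin{lemma}\label{lem:close}
The expected sum of $\cost(u)$ over all close tests is $O(m\log n+nL\log n)$.
\end{lemma}

\begin{proof}
Condition on the history before $J$ is drawn, and let $j\ge0$ be the least integer with $d(u)\le(1+j\xi)\tau$. The test pivots $u$ exactly when $J\ge j$, and it is close exactly when $J\ge j-1$. Therefore
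\[
\Pr[\text{close}]\le2\Pr[\text{pivot}]+2^{-H}.
\]
Multiply by $\cost(u)$, which is at most $2m\le2^H$, and sum over the tests. Lemmas~\ref{lem:tables} and~\ref{lem:tests} bound the two resulting sums.
\end{proof}

\section{Filtering Tests with Sampled Neighborhoods}\label{sec:filter}

It remains to discard the tests that are not close. The \emph{scale} of a test is the power of two $T$ with $T/4<\tau\le T/2$. There are $O(\log n)$ scales. Let
\[
Q=\lceil c_2H^2\ln n\rceil=\Theta(\log^3n),
\]
where $c_2$ is a large constant.

\subsection{Stores and the Filter}

\begin{definition}
A \emph{store} with scale $T$ and gap $\eta$ has its own sample $R$, which contains each vertex independently with probability
\[
p=\min\{1,\eta L^2Q/T\}.
\]
It keeps a set $C(u)\subseteq N[u]\cap R$ for each remaining vertex $u$. A live element $e$ is \emph{published} in the store if $e\cap R\subseteq C(u)$ for all $u\in e$.
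\end{definition}

Each scale $T$ has the following stores, so there are $O(\log n\log L)$ stores in all. The stated guarantees hold for every choice of the samples.
\begin{itemize}
\item One \emph{eager} store has gap $\eps$. In it, every live element of size at most $T$ is published.
\item If $T>L$, there is a \emph{lazy} store for each gap $\eta\in\{\eps,2\eps,4\eps,\dots,1/16\}$. Its operation $\textsc{Release}(\tau)$ is called at every test of scale $T$. A subsequent call to $\textsc{Complete}(u)$ in that test ensures that $e\cap R\subseteq C(u)$ for all live $e\ni u$ with $|e|\le\tau-3\eta T$.
\end{itemize}

Our algorithm is the reference process with one change. In Step~3 it first calls the filter in Figure~\ref{fig:filter}. If the filter answers \emph{no}, it rejects $u$. Otherwise it computes $d(u)$ by Lemma~\ref{lem:tables} and compares it with $\theta$. If a label ever exceeds $\ell_{\max}$, it stops and outputs an arbitrary ordering.

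\begin{figure}[H]
\algbox{
$\textsc{Filter}(u,\tau,\theta)$
\begin{enumerate}
\item Let $T$ be the scale of the test. Call $\textsc{Release}(\tau)$ in each lazy store of this scale.
\item Let $A=A(u)$ and $s=s(u)$. If $|A|>\theta$, answer \emph{no}.
\item If $|C(u)|>\frac34pT$ in the eager store, answer \emph{no}.
\item If $T>L$ and $s\le\tau-3\eps T$, select the lazy store with the largest gap $\eta$ such that $s\le\tau-3\eta T$, and call $\textsc{Complete}(u)$ in it. Otherwise select the eager store.
\item In the selected store, let $Z=|C(u)|-|A\cap R|$. Answer \emph{no} if $Z>p(\theta-|A|+\xi\tau/2)$, and \emph{maybe} otherwise.
\end{enumerate}}
\caption{Filtering one test. All stores mentioned have scale $T$.}\label{fig:filter}
\end{figure}

\begin{lemma}\label{lem:filter}
Fix the coins of the reference process. With high probability over the samples:
\begin{enumerate}
\item[(a)] The algorithm makes the same tests as the reference process, with the same outcomes, and the filter answers \emph{maybe} only in close tests.
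\item[(b)] $\textsc{Complete}(u)$ is called at scale $T$ only if $d(u)\le T$.
\item[(c)] In every store, $|X\cap R|\le2p|X|+O(\log n)$ whenever $X$ is an element or the set $N[u]$ at a test of $u$.
\end{enumerate}
\end{lemma}

\begin{proof}
The coins determine all elements and tests of the reference process. For each test they also determine $N[u]$, $A$, $s$, and the store that Step~4 would select. These are polynomially many objects, all independent of the samples, so Chernoff bounds give~(c) for them. We now consider the filter on one test of the reference process.

Step~2 answers \emph{no} only if $d(u)>\theta$. After it, $s\le(1+\eps)^3\tau\le T$, so $C(u)=N[u]\cap R$ in the eager store. There, either $p=1$ or $pT=LQ$. Since $\theta\le0.51T$, with high probability Step~3 answers \emph{no} if $d(u)>T$ and does not answer if $d(u)\le\theta$. This gives~(b).

In Step~5 we have $C(u)=N[u]\cap R$ in the selected store, so $Z=|(N[u]\setminus A)\cap R|$. Take this as the definition of $Z$, whether or not Step~5 is reached. It is binomial with $d(u)-|A|$ trials. Put $y=\theta-|A|\ge0$. We need $Z\le p(y+\xi\tau/2)$ when there are at most $y$ trials, and the opposite when there are more than $y+\xi\tau$. This is clear if $p=1$.

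If $p<1$, then $T>L$. The gap $\eta$ of the selected store satisfies $s>\tau-8\eta T$. This follows from the selection rule if $\eta<1/16$, and from $\tau\le T/2$ if $\eta=1/16$. Also $s-|A|\le3\eps\theta\le2\eps T$ and $\theta+\xi\tau\le\tau+\eps T$. Hence
\[
y+\xi\tau\le11\eta T.
\]
By Chernoff bounds, each of the two errors has probability at most
\[
\exp\left(-\frac{(p\xi\tau/2)^2}{3p(y+\xi\tau)}\right)
\le\exp\left(-\frac{p\xi^2\tau^2}{132\,\eta T}\right)
=\exp\big(-\Omega(Q/H^2)\big)=n^{-\Omega(c_2)}.
\]
Take a union bound over the tests of the reference process. If no error occurs, induction on the tests shows that the algorithm follows the reference process, and (a)--(c) hold.
\end{proof}

Call a run \emph{good} if the conclusions of Lemmas~\ref{lem:labels} and~\ref{lem:filter} hold. A good run outputs a valid ordering. The next two lemmas bound the cost of the stores, and we prove them in Section~\ref{sec:ds}.

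\begin{lemma}\label{lem:eager}
For a pivot sequence that is independent of the samples, all eager stores together take $O(mLQ\log n)$ expected time.
\end{lemma}

\begin{lemma}\label{lem:lazy}
Let $1\le K\le L$ and $B\ge1$ be parameters. For a lazy store with scale $T$ and gap $\eta$, put $S=\min\{T,L^2\}$ and $\nu=\min\{2m/(BT),\,n/B\}$. The store can be implemented so that, in a good run, it computes
\begin{enumerate}
\item[(i)] at most $\nu$ products of shape $T\times O(BKS/L^2)\times O(SQ)$, and
\item[(ii)] at most $\nu/\eta$ products of shape $T\times O(B)\times O(\eta L^2Q)$.
\end{enumerate}
Its other work is $O((mL^2/K+nBL^2)Q)$ operations, plus $O(1)$ per test.
\end{lemma}

\subsection{Analysis of the Running Time}

Every run takes polynomial time. For large $c_1$ and $c_2$, runs that are not good therefore contribute $O(1)$ to the expected time. By Lemmas~\ref{lem:tables}, \ref{lem:tests}, \ref{lem:close}, \ref{lem:eager}, and~\ref{lem:lazy}, the expected time is
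\begin{equation}\label{eq:total}
O\Big(\big((mL^2/K+nBL^2)\,Q+P\big)\log n\log L\Big),
\end{equation}
where $P$ bounds the time that one lazy store spends on matrix products. It remains to choose $K$ and $B$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $K=L$ and $B=L^3$, so that $mL^2/K+nBL^2=mL+nL^5$. Since $\omega(1/2)=2$, shape $L^4\times L^4\times L^2$ takes $O(L^{8+\gamma/2})$ time, and shape $L^2\times L^2\times L$ takes $O(L^{4+\gamma/2})$ time.

After padding with zeros, a product of type~(i) splits into $O((1+T/L^4)Q)$ products of the first shape. It takes $O((TL^4+L^8)L^{\gamma/2}Q)$ time. A product of type~(ii) splits into $O((1+T/L^2)\cdot L\cdot\eta LQ)$ products of the second shape. It takes $O(\eta(TL^4+L^6)L^{\gamma/2}Q)$ time. Now $\nu TL^4\le2mL$ and $\nu L^8\le nL^5$, so
\[
P=O\big((mL+nL^5)L^{\gamma/2}Q\big).
\]
Substitute this into~\eqref{eq:total} and use $\log L=O(L^{\gamma/2})$.
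\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tradeoff}]
Let $\beta=\min\{\omega(\kappa)+\gamma/2,\,2+\kappa\}$. Shape $z\times z^\kappa\times z$ takes $O(z^\beta)$ time, and $\beta\ge\max\{2,1+\kappa\}$. Take
\[
K=L^{2+\kappa-\beta}\in[1,L],\qquad B=L^{\beta+\kappa-2}\ge L^\kappa .
\]
Then $BK=L^{2\kappa}$ and $mL^2/K+nBL^2=mL^{\beta-\kappa}+nL^{\beta+\kappa}$.

Split a product of type~(i) into products of shape $S\times S^\kappa\times S$. Since $S\le T$ and $S\le L^2$, it takes time
\[
O\left(\frac TS\Big(1+\frac{SL^{2\kappa-2}}{S^\kappa}\Big)Q\,S^\beta\right)
=O\big(TQ(S^{\beta-1}+S^{\beta-\kappa}L^{2\kappa-2})\big)
=O\big(TQL^{2\beta-2}\big).
\]
This equals $O(BTQL^{\beta-\kappa})$. Split a product of type~(ii) into products of shape $L\times L^\kappa\times L$. Since $T>L$, $B\ge L^\kappa$, and $\eta L\ge1$, it takes time
\[
O\left(\frac TL\cdot\frac B{L^\kappa}\cdot\eta LQ\cdot L^\beta\right)=O\big(\eta BTQL^{\beta-\kappa}\big).
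\]
As $\nu\le2m/(BT)$, we get $P=O(mL^{\beta-\kappa}Q)$. By~\eqref{eq:total}, the expected time is
\[
O\big((mL^{\beta-\kappa}+nL^{\beta+\kappa})\log^4n\log L\big).
\]
This proves both claims, because $\beta=2$ when $\kappa=0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
If $m/n\ge L$, use $\kappa=1/2$, and if $m\le n$, use $\kappa=0$. Otherwise let $\kappa\in(0,1/2)$ satisfy $L^{2\kappa}=m/n$. Then $\omega(\kappa)=2$ and $mL^{-\kappa}=nL^\kappa=\sqrt{mn}$. Rounding $\kappa$ down to a multiple of $\gamma/2$ loses a factor of at most $L^{\gamma/2}$ and leaves finitely many values of $\kappa$. Apply Theorem~\ref{thm:tradeoff} with $\gamma/2$ in place of $\gamma$.
\end{proof}

\section{Maintaining Samples Under Pivots}\label{sec:ds}

\subsection{Maintaining the Elements}\label{sec:tables}

\begin{proof}[Proof of Lemma~\ref{lem:tables}]
Give each original edge weight two, and give every other element the total weight of its children. The size of an element is at most its weight. At a pivot $v$, the quantity $\cost(v)-1$ is therefore at most the total weight of the children other than a heaviest one. Each of these has at most half the weight of the parent. So each edge contributes at most $\log_2m$ times, and the costs sum to $O(m\log n)$.

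Keep each live element in a hash table, together with a linked list of its members. Each vertex lists the tables that contain it. To compute $d(u)$, find a largest table containing $u$ and count the distinct vertices of the other tables that are not in it. At a pivot, the new element takes over the table of a largest child. Both operations take $O(\cost(u))$ expected time. This proves~(a), and shows that all pivots together make $O(m\log n)$ table updates.

For~(b), give each table a key. When the table holds $e$, we reset its key to $(1+\eps)|e|$ at the start and whenever the key lies outside $[\,|e|,(1+\eps)^2|e|\,]$. Each vertex keeps its tables in a max-heap by key, and the top of this heap gives $A(u)$ and $s(u)$. A reset costs $O((1+|e|)\log n)$. Since the previous reset, the size of the table has changed by at least $\max\{1,\eps|e|/2\}$. The total time is thus $O(m\eps^{-1}\log^2n)$.
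\end{proof}

In each store, we also keep the list $e\cap R$ with the table of $e$. This costs $O(m\log n)$ per store. The sets $C(u)$ are hash tables. When $w$ is first inserted into $C(u)$, we record this at $w$, and when $w$ is pivoted, we delete it from all such sets. Deletions are charged to insertions. By~(F1), the inclusion $C(u)\subseteq N[u]\cap R$ is preserved, and an inclusion $e\cap R\subseteq C(u)$ stays true while $e$ is live. To publish $e$ \emph{directly} is to insert $e\cap R$ into $C(u)$ for every $u\in e$, at a cost of $O(|e|(1+|e\cap R|))$.

\subsection{The Eager Stores}\label{sec:eager}

\begin{proof}[Proof of Lemma~\ref{lem:eager}]
Fix a scale $T\ge2$. We mark some elements, and every marked live element is published. At the start we publish and mark all edges. Suppose $e$ is born and takes over the table of its child $A$. Let $X=e\setminus A$.
\begin{enumerate}
\item If $A$ is marked and $|e|\le2T$, insert $e\cap R$ into $C(u)$ for $u\in X$, insert $X\cap R$ into $C(u)$ for $u\in e$, and mark $e$.
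\item If $A$ is unmarked and $|e|\le T$, publish $e$ directly and mark it.
\item Otherwise leave $e$ unmarked.
\end{enumerate}
Case~1 publishes $e$ because $A$ was published. Every live element of size at most $T$ is marked, as required.

Case~1 has expected cost $O(1+|X|+p|X||e|)$, where $p\le LQ/T$. Over all scales $T\ge|e|/2$, this sums to $O((1+|X|)LQ)$. Since $1+|X|$ is at most the value of $\cost$ for the pivot, the total is $O(mLQ\log n)$.

Case~2 has expected cost $O(TLQ)$. An unmarked element of size at most $2T$ took its table from an unmarked child. Following the table back from $e$ therefore passes through unmarked elements until it reaches one of size greater than $2T$. By~(F3), this path has at least $T$ unmarked elements. They were born at pivots, and $e$ is the first marked ancestor of each. So Case~2 occurs at most $n/T$ times and costs $O(nLQ)$ per scale.
\end{proof}

\subsection{The Lazy Stores}

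Fix a lazy store with scale $T>L$ and gap $\eta$. Put
\[
g=\eta T,\qquad h=\max\{T,L^2\}/K,
\]
and note that $g$ is a positive integer. In this subsection, ``test'' means a test of scale $T$. The \emph{cutoff} of a test is $\lambda=g(\lfloor\tau/g\rfloor-2)$. It satisfies
\begin{equation}\label{eq:cutoff}
T/16<\tau-3g<\lambda\le\tau-2g<T/2 .
\end{equation}
A nonempty element is \emph{released} at the first test, if any, at which it is live and has size at most the cutoff. It is \emph{late} if its size is also at most the cutoff of some earlier test. The elements that one test releases and that are not late form a \emph{family}. Figure~\ref{fig:lazy} gives the two operations.

\begin{figure}[H]
\algbox{
$\textsc{Release}(\tau)$
\begin{enumerate}
\item Find the newly released elements, using a heap of unreleased elements ordered by size.
\item Publish the late ones directly. Let $\mathcal F$ be the family of the others.
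\item If this is the first test, directly publish the elements of $\mathcal F$ of size at most $h$.
\item Append every other $e\in\mathcal F$ to a list $W(u,\mathcal F)$, for each $u\in e$.
\end{enumerate}
$\textsc{Complete}(u)$

For each nonempty list $W(u,\mathcal F)$:
\begin{enumerate}
\item Drop the elements that are dead or were in an earlier batch.
\item While the elements on the list have total size at least $BT$, remove a \emph{batch} $e_1,\dots,e_k$ of total size between $BT$ and $2BT$, and publish it as follows.
\begin{enumerate}
\item Let $U=e_1\cup\dots\cup e_k$. Let $M$ be the $|U|\times k$ incidence matrix, and let $M_R$ consist of its rows indexed by $U\cap R$.
\item For each nonzero entry $(v,w)$ of $MM_R^{\top}$, insert $w$ into $C(v)$.
\end{enumerate}
\item Insert $e\cap R$ into $C(u)$ for each $e$ left on the list. Delete the list.
\end{enumerate}}
\caption{The operations of a lazy store.}\label{fig:lazy}
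\end{figure}

Entry $(v,w)$ of $MM_R^\top$ is nonzero exactly when some $e_i$ contains both $v$ and $w$, so Step~2 publishes the batch. After $\textsc{Complete}(u)$, every live released element containing $u$ has been published or copied into $C(u)$ by Step~3. By~\eqref{eq:cutoff}, this is the guarantee promised in Section~\ref{sec:filter}.

The next lemma controls the effect of a minimum degree that falls and rises again.

\begin{lemma}\label{lem:late}
In a good run, the store has at most $n/g$ late elements. Their total size is at most $n/\eta$.
\end{lemma}

\begin{proof}
At a test with cutoff $\lambda$, Lemma~\ref{lem:labels} shows that every remaining vertex $w$ has
\begin{equation}\label{eq:floor}
d(w)\ge\tau-2\eps\tau\ge\tau-g\ge\lambda+g .
\end{equation}
Let $e$ be late, and let $\mu$ be the least multiple of $g$ with $\mu\ge|e|$. A cutoff is at least $|e|$ exactly when it is at least $\mu$. Let $t(e)$ be the last test with cutoff at least $\mu$ before the test that releases $e$. Then $e$ was born after $t(e)$, since otherwise it would have been released by then.

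Starting at $e$, move to a child born after $t(e)$ for as long as there is one. We stop at an element $f_0$, born at the pivot of some vertex $v$, whose children were all born before $t(e)$. No neighbor of $v$ was pivoted between $t(e)$ and the pivot of $v$. Otherwise $v$ would from then on lie in a live element born after $t(e)$, and $f_0$ would have such a child. So $N[v]$ did not change in that period, and~\eqref{eq:floor} gives $|f_0|\ge\mu+g-1$.

By~(F3), sizes fall by at most one per step on the path from $f_0$ up to $e$, and $|e|\le\mu$. The path therefore contains an element of each size $\mu,\mu+1,\dots,\mu+g-1$. Charge $e$ to one element of each of these sizes. All $g$ of them were born at pivots after $t(e)$.

Suppose that distinct late elements $e$ and $e'$ are charged to the same $f$. They have the same value of $\mu$, namely $g\lfloor|f|/g\rfloor$. Each is $f$ or an ancestor of $f$, so we may assume that $e'$ is a proper ancestor of $e$. The test that releases $e$ has cutoff at least $\mu$. It occurs while $e$ is live, hence after the birth of $f$ and before the birth of $e'$. So $t(e')$ comes after the birth of $f$, a contradiction.

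Only $n$ elements are born at pivots, so there are at most $n/g$ late elements. Each has size at most $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:lazy}]
A family is nonempty only if its cutoff exceeds all earlier cutoffs. Cutoffs are positive multiples of $g$ below $T$, so there are at most $1/\eta$ nonempty families. Each has total size at most $2m$ by~(F2). Elements that the first test puts on lists have size greater than $h$. Elements of later families are larger than the first cutoff, so their size is greater than $T/16$.

We first count the products. Since $h\ge L$ and $T/16>8$, every element on a list was born at a pivot. A batch has total size at least $BT$, and hence at least $B$ elements. No element is in two batches. Each family therefore yields at most $\nu$ batches.

A batch formed by $\textsc{Complete}(u)$ consists of live elements containing $u$, so $U\subseteq N[u]$. Parts~(b) and~(c) of Lemma~\ref{lem:filter} give $|U|\le T$ and $|U\cap R|=O(\eta L^2Q)$. Together these also give $|U\cap R|=O(SQ)$. A batch from the family of the first test has $k\le2BT/h=2BKS/L^2$, which is type~(i). Any other batch has $k\le32B$, which is type~(ii). Forming $M$ and reading the result take time linear in the sizes of the matrices, which we count as part of the product.

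We bound the other work using Lemma~\ref{lem:filter}(c).
\begin{itemize}
\item The heap and the lists $e\cap R$ cost $O(m\log n)$, plus $O(1)$ per test. The lists $W(u,\mathcal F)$ receive at most $2m/\eta\le2mL$ entries, each handled $O(1)$ times.
\item A late element has $|e\cap R|=O(\eta L^2Q)$. By Lemma~\ref{lem:late}, publishing all late elements costs $O(nL^2Q)$.
\item Step~3 of $\textsc{Release}$ costs $O(m(ph+\log n))=O(mL^2Q/K)$. Here we use $pT\le L^2Q$ if $T\ge L^2$, and $p\le1$ otherwise.
\item Step~3 of $\textsc{Complete}$ runs at most once for each vertex and nonempty family. It handles elements of total size less than $BT$. There are at most $BL$ of them, since each has size greater than $T/L$. One execution costs $O(pBT+BL\log n)=O(\eta BL^2Q)$, and all executions cost $O(nBL^2Q)$.
\end{itemize}
Since $K\le L$ and $B\ge1$, these terms sum to the claimed bound.
\end{proof}

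\section{Orderings of Very Sparse Graphs}\label{sec:sparse}

Matrix products save little when a typical vertex lies in few elements. If \emph{every} vertex lies in few elements, the reference process can be run without sampling neighborhoods.

\begin{theorem}\label{thm:bounded}
If the input graph has maximum degree $\Delta$, a $(1+\eps)$-approximate greedy minimum degree ordering can be computed in $O(\Delta2^\Delta(m+n\eps^{-1})\log n)$ expected time.
\end{theorem}

\begin{proof}
Use the tables of Section~\ref{sec:tables} without their keys. Each vertex lies in at most $\Delta$ tables. For each nonempty set of tables with a common vertex, keep the number of common vertices in a dictionary. When the list of tables containing a vertex changes, $O(2^\Delta)$ counters change. There are $O(m\log n)$ such changes in all. Inclusion--exclusion gives $d(u)$ from at most $2^\Delta$ counters, and each access takes $O(\Delta)$ expected time. Now run the reference process and apply Lemmas~\ref{lem:tests} and~\ref{lem:labels}.
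\end{proof}

We close with an obstacle to extending the bound $m/\eps$ to all graphs. Let $\mathcal A$ and $\mathcal B$ be lists of $N^2$ and $N$ vectors in $\{0,1\}^D$, where $N\ge8$ is a power of two. For $a\in\mathcal A$, let $f(a)$ be the number of vectors in $\mathcal B$ that are not orthogonal to $a$. The following adapts the reductions of~\cite{FMPSWX,CFF} to approximate orderings.

\begin{lemma}\label{lem:reduction}
In $O(N^2(D+\log N))$ time we can build a graph such that, for every $\eps\le1/4$, any $(1+\eps)$-approximate greedy minimum degree ordering of it identifies an $a\in\mathcal A$ with $f(a)\le\min f+4\eps N$.
\end{lemma}

\begin{proof}
Identify $\mathcal A$ with the points of $\mathbb Z_N^2$. Create a vertex for each vector of $\mathcal A$ and $\mathcal B$, and add $9N$ vertices that form a clique together with $\mathcal B$. Then add two kinds of \emph{auxiliary} vertices.
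\begin{itemize}
\item For each row of $\mathbb Z_N^2$ and each coordinate, add a vertex adjacent to the vectors of that row and of $\mathcal B$ that have a one in that coordinate. Its degree is at most $2N$.
\item Call the rows, the columns, and the sets $\{(i,j):i-j=c\}$ \emph{lines}. For each $1\le r\le\log_2N$, cut each line into consecutive blocks of $2^r$ points. For each block, add a \emph{hub} of level $r$ adjacent to its points.
\end{itemize}
Each point lies on three lines, and two lines share at most one point.

Suppose that only auxiliary vertices have been pivoted so far. They form an independent set, so the remaining ones have their original degrees. Clique vertices have degree at least $10N-1$. If a hub remains, let $r$ be the least level of one. On each of its lines, a point is adjacent to the rest of its block of size $2^{r-1}$. It is also adjacent either to its hub of level $r$ or to all other points of that hub. Its degree is thus at least $3\cdot2^{r-1}$, while some hub has degree $2^r$. If no hub remains, each point has degree at least $3(N-1)>\frac54\cdot2N$. Hence all auxiliary vertices are pivoted first.

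After that, the degree of $a\in\mathcal A$ is exactly $3(N-1)+f(a)\le4N$. The next pivot is therefore a vector $a\in\mathcal A$ with the claimed property.
\end{proof}

For $\eps<1/(4N)$, the ordering decides whether an orthogonal pair exists, which is the source of the conditional lower bound near $m/\eps$. Now take $\eps=N^{-1/2}$ and $D=N^{o(1)}$. An algorithm with running time $m^{1+o(1)}\eps^{-2+\gamma}$ on all graphs would minimize $f$ up to an additive $4\sqrt N$ in $N^{3-\gamma/2+o(1)}$ time. This is polynomially less than the number of pairs. We know of no such algorithm, and we have not derived its impossibility from a standard hypothesis. For graphs with $m=n^{1+o(1)}$, the right exponent of $1/\eps$ remains open.

\end{document}
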